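\documentclass[12pt,onecolumn,letterpaper]{IEEEtran}
\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}

\title{Contour Lines and the Optimality of Cyclic Codes for Planar Index Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper considers unicast index coding problems whose bipartite digraph is planar. Yu and Neely showed that scalar cyclic codes are optimal for these problems and that the associated linear programs have no integrality gap. Their proof is a reduction to the Lucchesi--Younger minimax theorem, which carries the difficulty. A short direct proof is given here. When a family of cycles is rerouted so that its drawing is as short as possible, the cycles become disjoint curves, like the contour lines of a map. Keeping every $K$th contour divides the load on each packet by $K$, and a one-step induction then gives the theorem. No minimax theorem, dual graph, or linear programming theory is used. The only outside tools are the Jordan curve theorem and the triangle inequality.
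\end{abstract}

\section{Introduction}

Consider a station that broadcasts to a group of users over an error-free channel. Every user holds some of the station's packets and wants some others. By combining packets, the station can serve several users with one transmission. The index coding problem of Birk and Kol \cite{Birk} asks how few transmissions suffice to serve everyone.

One line of work bounds this number by graph parameters. Work in \cite{BarYossef} obtains a lower bound from the largest acyclic induced subgraph of the side information graph, and work in \cite{NTZ} extends it to a bipartite digraph of users and packets. In the other direction, each cycle of the digraph can save one transmission \cite{NTZ,Chaudhry}. Yu and Neely \cite{YuNeely} express the two bounds as integer programs and prove that they coincide for unicast problems with a planar digraph. They split each packet vertex into an arc and then invoke the planar, weighted form of the Lucchesi--Younger theorem \cite{LY}, as stated in \cite{GueninThomas}.

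A second line of work concerns the Lucchesi--Younger theorem itself, a minimax relation for directed cuts that transfers to cycles by planar duality. Lov\'asz \cite{Lovasz76} gives the standard short proof (see also \cite[Ch.~55]{Schrijver}). It builds a half-integral packing of cuts, uncrosses it, and splits it in two. Work in \cite{EdmondsGiles} gives a polyhedral proof through total unimodularity, and work in \cite{Frank} gives an algorithmic one. Uncrossing of planar cycles also underlies the approximate minimax theorems in \cite{ReedShepherd,STV}.

This paper proves the theorem of Yu and Neely from first principles. The closest earlier argument is that of Lov\'asz, from which the plan of overloading, uncrossing and splitting a packing is taken. The contribution is to carry out this plan in the drawing of the given digraph, with a $K$-fold overload in place of a two-fold one, where each part takes only a few lines. Section~\ref{sec:model} sets up the model. Section~\ref{sec:bounds} recalls the two integer programs and proves the elementary bounds that relate them to codes. Section~\ref{sec:planar} contains the new proof and compares it with the earlier ones.

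\section{The Weighted Bipartite Digraph}\label{sec:model}

The model is that of \cite{YuNeely}. Let $\mathcal{U}$ be a finite set of users and $\mathcal{P}$ a finite set of packet types. There are $w_p$ packets of type $p$, and $W=\sum_p w_p$ packets in all. Each packet is an arbitrary string of $b$ bits. The digraph $\mathcal{G}$ has vertex set $\mathcal{U}\cup\mathcal{P}$. It has an arc $(u,p)$ when user $u$ holds the packets of type $p$, and an arc $(p,u)$ when $u$ demands them. No user demands a packet that it holds. All problems in this paper are \emph{unicast}: each packet vertex has exactly one outgoing arc.

An \emph{index code} maps the packets to a string of $n$ bits from which every user, with the help of the packets it holds, can recover the packets it demands. Its \emph{clearance time} is $n/b$. Let $T_{\min}(\mathcal{G})$ be the infimum of the clearance time over all $b$ and all codes, linear or not.

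A \emph{cycle} is a closed directed walk with no repeated vertex. For a cycle $C$, the notation $p\in C$ always refers to its packet vertices, and $|C|$ is their number. A \emph{feedback packet vertex set} is a subset of $\mathcal{P}$ that meets every cycle.

\section{The Acyclic Subgraph Bound and Cyclic Codes}\label{sec:bounds}

The heaviest set of packet vertices that contains the packets of no cycle is found by the integer program
\begin{align*}
\text{(P1)}\qquad \max\quad &\sum_p w_p x_p\\
\text{s.t.}\quad &\sum_{p\in C}x_p\le |C|-1 \quad\text{for every cycle } C,\\
&x_p\in\{0,1\}\quad\text{for every } p\in\mathcal{P}.
\end{align*}

Suppose a cycle $C$ visits the packet vertices $p_1,\ldots,p_K$ in this order, and let $q_i$ be a packet of type $p_i$. A \emph{cyclic coding action} on $C$ sends the $K-1$ bitwise sums $q_1+q_2,\ldots,q_{K-1}+q_K$. Anyone who holds one of the $q_i$ can then compute them all. The unique user that demands $q_i$ follows $p_i$ on $C$, and so holds $q_{i+1}$ (indices modulo $K$). Hence the action delivers all $K$ packets. A \emph{scalar cyclic code} uses $y_C$ such actions on each cycle $C$ and $y_p$ uncoded transmissions of each type $p$. The best one is found by the integer program
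\begin{align*}
\text{(P2)}\qquad \min\quad &\sum_C (|C|-1)y_C+\sum_p y_p\\
\text{s.t.}\quad &y_p+\sum_{C\ni p}y_C\ge w_p\quad\text{for every } p\in\mathcal{P},\\
&\text{all } y_C \text{ and } y_p \text{ non-negative integers}.
\end{align*}

The relaxations (P1$'$) and (P2$'$) allow real values $0\le x_p\le 1$ and $y_C,y_p\ge0$. Writing $val$ for the optimal value, the integrality gaps are $val(\text{P1}')-val(\text{P1})$ and $val(\text{P2})-val(\text{P2}')$. The next lemma is known \cite{BarYossef,NTZ,YuNeely} and does not need planarity. Its proof is included for completeness.

\begin{Lem}\label{lem:bounds}
Every unicast problem satisfies
\begin{gather*}
val(\text{P1})\le T_{\min}(\mathcal{G})\le val(\text{P2}),\\
val(\text{P1})\le val(\text{P1}')\le val(\text{P2}')\le val(\text{P2}).
\end{gather*}
\end{Lem}

\begin{IEEEproof}
Let $x$ be optimal for (P1), and let $Q=\{p:x_p=1\}$. The subgraph induced by $\mathcal{U}\cup Q$ is acyclic. So $Q$ can be ordered so that $p'$ comes before $p$ whenever the user demanding $p$ holds $p'$. Take any code and set all packets with types outside $Q$ to zero. Running the users' decoders in the chosen order recovers all packets with types in $Q$ from the broadcast alone. Thus the broadcast takes at least $2^{b\cdot val(\text{P1})}$ values, and $n/b\ge val(\text{P1})$.

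A feasible solution of (P2) provides at least $w_p$ slots for packets of type $p$. Filling any surplus slots with zeros gives a code whose clearance time is the objective value. This proves the first line.

In the second line, the outer inequalities hold because relaxing a program enlarges its feasible set. The middle one holds because any feasible $x$ and $y$ satisfy
\[
\sum_p w_px_p\le\sum_p x_py_p+\sum_C y_C\sum_{p\in C}x_p\le\sum_p y_p+\sum_C(|C|-1)y_C .
\]
\end{IEEEproof}

\section{Optimality of Cyclic Codes in Planar Digraphs}\label{sec:planar}

This section proves the following result.

\begin{Thm}[Theorem 2 in \cite{YuNeely}]\label{thm:main}
Let $\mathcal{G}$ be the digraph of a unicast index coding problem, and suppose that $\mathcal{G}$ is planar. Then
\[
val(\text{P1})=val(\text{P1}')=val(\text{P2}')=val(\text{P2})=T_{\min}(\mathcal{G}).
\]
In particular, both integrality gaps vanish, and an optimal solution of (P2) is optimal among all index codes.
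\end{Thm}

By Lemma~\ref{lem:bounds}, only the inequality $val(\text{P2})\le val(\text{P1})$ remains to be shown. The first subsection restates it in terms of packings, the second proves the one geometric fact that is needed, and the third completes the proof.

\subsection{Packings and Feedback Sets}

Keep $\mathcal{G}$ fixed, and let $v=(v_p)_{p\in\mathcal{P}}$ be any vector of non-negative integer weights. A \emph{$v$-packing} is a multiset of cycles in which each packet vertex $p$ lies on at most $v_p$ members. Let $\nu(v)$ be the largest size of a $v$-packing, and let $\tau(v)$ be the least $v$-weight of a feedback packet vertex set.

A binary vector is feasible for (P1) exactly when its zero entries form a feedback packet vertex set. Also, coding once on each member of a $w$-packing and sending the remaining packets uncoded saves one transmission per member. Therefore
\begin{equation}\label{eq:complement}
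val(\text{P1})=W-\tau(w),\qquad val(\text{P2})\le W-\nu(w).
\end{equation}

\subsection{Contour Lines}

By the Jordan curve theorem, a directed simple closed curve divides the rest of the plane into two connected regions, its \emph{left side} and its \emph{right side}.

\begin{Lem}\label{lem:contour}
If $\mathcal{G}$ is planar, then $\nu(Kv)\le K\nu(v)$ for every weight vector $v$ and every positive integer $K$.
\end{Lem}

\begin{IEEEproof}
Take a largest $Kv$-packing. Thicken a plane drawing of $\mathcal{G}$, so that the vertices become disjoint round disks and the arcs become disjoint thin strips joining them. Along the strip of each arc, draw one \emph{lane} for each member of the packing that uses the arc. These lanes are disjoint, run side by side, and have the direction of the arc.

A \emph{tour} is a closed directed walk along lanes that repeats no lane. Draw it as a closed curve by joining the end of each lane to the start of the next with a straight chord of their common disk. The packing partitions the lanes into $\nu(Kv)$ tours. Among all partitions of the lanes into tours, choose one with the most tours and, subject to this, the least total chord length. No chosen tour visits a vertex twice, since it could then be split in two. So there are at least $\nu(Kv)$ chosen tours, each follows a cycle of $\mathcal{G}$, and each is drawn as a simple closed curve.

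\begin{itemize}
\item {\bf The curves are disjoint.} Suppose two curves $C$ and $D$ meet. They share no lane, so their chords cross in the disk of some vertex $s$. There $D$ passes from one side of $C$ to the other, so it must cross $C$ again. Each curve has at most one chord per disk, so this happens at a vertex $t\ne s$. Exchange the portions of $C$ and $D$ that run from $s$ to $t$. This gives two tours on the same lanes, and it changes chords only at $s$ and $t$. In each of these two disks, chords $AB$ and $A'B'$ that cross at a point $X$ are replaced by $AB'$ and $A'B$, and
\[
|AB'|+|A'B|<|AX|+|XB'|+|A'X|+|XB|=|AB|+|A'B'|.
\]
The total chord length decreases, contrary to the choice of the partition.

\item {\bf Neighboring lanes have consecutive levels.} Each curve now lies entirely on one side of each other curve. Define the \emph{level} of a curve as the number of other curves that have it on their left side. Consider two neighboring lanes of a strip. They belong to different curves $C$ and $D$, say with $D$ to the left of $C$. No curve passes between the two lanes, so every third curve has $C$ and $D$ on the same side. The lanes have the same direction, so $C$ has $D$ on its left side, while $D$ has $C$ on its right side. Hence the level of $D$ is one more than that of $C$.
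\end{itemize}

Sort the curves into $K$ classes by their level modulo $K$. Every curve through a packet vertex $p$ leaves by the unique outgoing arc of $p$. The strip of this arc has at most $Kv_p$ lanes, and their levels are consecutive integers, so at most $v_p$ of them belong to any one class. Thus each class is a $v$-packing, and there are at most $K\nu(v)$ curves.
\end{IEEEproof}

\subsection{Optimality of Cyclic Codes}

\begin{Lem}\label{lem:minimax}
If $\mathcal{G}$ is planar, then $\nu(v)\ge\tau(v)$ for every weight vector $v$.
\end{Lem}

\begin{IEEEproof}
The proof is by induction on $\sum_p v_p$. If every cycle contains a packet vertex of weight zero, then $\tau(v)=0$ and the claim holds. Otherwise, let $C$ be a cycle whose $K=|C|$ packet vertices all have positive weight. For $p\in C$, let $e_p$ be the unit vector at $p$. Lowering one weight by one lowers $\tau$ by at most one, so by induction there is a $(v-e_p)$-packing with at least $\tau(v)-1$ members. These $K$ packings together with the cycle $C$ form a $Kv$-packing, because $\sum_{p\in C}(v-e_p)+\sum_{p\in C}e_p=Kv$. By Lemma~\ref{lem:contour},
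\[
K\nu(v)\ge\nu(Kv)\ge K\big(\tau(v)-1\big)+1 .
\]
Hence the integer $\nu(v)$ exceeds $\tau(v)-1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:complement} and Lemma~\ref{lem:minimax},
\[
val(\text{P2})\le W-\nu(w)\le W-\tau(w)=val(\text{P1}).
\]
So every inequality in Lemma~\ref{lem:bounds} is an equality.
\end{IEEEproof}

\subsection{Discussion}

Lemmas~\ref{lem:contour} and~\ref{lem:minimax} replace both the reduction in \cite{YuNeely} and the proof of the theorem to which it reduces. Compared with that reduction followed by the proof of Lov\'asz \cite{Lovasz76}, \cite[Ch.~55]{Schrijver}, the savings are as follows.
\begin{itemize}
\item The earlier route passes to a packet split digraph with large artificial weights, then to its planar dual, and then to an unweighted digraph. Here the problem is never transformed, and arbitrary weights are handled directly.
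\item To reach a half-integral packing, the earlier route takes a minimal counterexample, subdivides a maximal set of arcs, and contracts a further arc. Allowing a $K$-fold load, with $K$ the size of a single cycle, replaces this by the count in Lemma~\ref{lem:minimax}.
\item The earlier route uncrosses vertex sets by means of a quadratic potential, and then needs a separate argument that the intersection graph of the resulting cuts is bipartite. Here a shortest drawing has no crossings, and the classes are read off from the levels.
\end{itemize}
The Lucchesi--Younger theorem also covers cuts in non-planar digraphs, which the present argument does not address and Theorem~\ref{thm:main} does not need. Its planar form is recovered in full, since the two lemmas have the same proofs when the weights sit on the arcs of a loopless planar digraph.

Several of the individual ideas are classical. Exchanging paths between two crossings is the usual way to uncross planar cycles \cite{ReedShepherd,STV}. The level is essentially the winding number, as in Alexander's numbering of the regions of a knot diagram \cite{Alexander}, and taking residues of a potential is a familiar way to round network problems. That a scaling property of packings forces a minimax equality is a principle due to Lov\'asz \cite{Lovasz76} (see also \cite{SchrijverSeymour}). The count in Lemma~\ref{lem:minimax} is in the spirit of his proof of the perfect graph theorem \cite{Lovasz72}.

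Planarity enters only through Lemma~\ref{lem:contour}, and that lemma fails without it. Consider the example from \cite{YuNeely} with three users and three packets of unit weight, where each user demands a different packet and holds the other two. The underlying graph is $K_{3,3}$. Any two cycles share a packet, so $\nu(w)=1$. However, the three cycles with two packets each form a $2w$-packing, so $\nu(2w)\ge 3$.

\section{Conclusion}

This paper gives a self-contained proof that scalar cyclic codes meet the acyclic subgraph bound for every planar unicast index coding problem. A shortest drawing turns a $K$-fold packing of cycles into disjoint contour lines, and their levels modulo $K$ split it into $K$ ordinary packings. Applying this once, with $K$ equal to the number of packet vertices on a cycle, completes the induction. The optimality of cyclic codes and the vanishing of both integrality gaps follow.

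\end{document}
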